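\documentclass{amsart}
\usepackage{amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GG}{\mathcal G}
\newcommand{\PP}{\mathcal P}
\newcommand{\OO}{\mathcal O}
\newcommand{\ord}{\operatorname{ord}}

\title{Abstract polynomial diffusions on intervals and closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The conditional expectations of an abstract polynomial process preserve a graded space of functions, and this space may be chosen freely. We ask which diffusions become polynomial for some choice of a finitely generated graded algebra.

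On an interval we obtain a necessary and sufficient condition. After a change of variable, the generator is a Pearson generator whose drift is modified by finitely many poles with integer weights, subject to explicit algebraic equations. For poles of weight one, the solutions are the zeros of classical polynomials. In particular, there are infinite families of scalar polynomial diffusions beyond the Pearson class.

In higher dimension we find that the topology of the state space is restricted. If an elliptic diffusion on a closed manifold is polynomial, then the manifold or its orientation cover is a component of the real locus of a smooth projective uniruled variety. Hence a closed manifold which admits a metric of negative curvature carries no such diffusion, whatever its coefficients and whichever functions serve as polynomials.
\end{abstract}

\section{Introduction}
The defining property of a polynomial process $X$ is that $\E[f(X_{t+h})|\mathcal F_t]$ is a polynomial of degree at most $n$ in $X_t$ whenever $f$ has degree at most $n$. For a scalar diffusion and ordinary polynomials this forces
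$$ dZ_t=q(Z_t)\,dt+\sqrt{2p(Z_t)}\,dW_t,\qquad \deg p\le 2,\quad \deg q\le 1, $$
and one obtains the Pearson diffusions. Benth, Detering and Kr\"uhner \cite{BDK} observed that the theory only needs a graded space of functions on the state space, which the modeller is free to choose. This leads to a basic question: which diffusions are polynomial for \emph{some} choice?

We study this question for gradings which come from a finitely generated algebra, so that all joint moments are computed by finite matrices. On an interval the freedom of choice does enlarge the class. For instance, no change of variable turns
\begin{equation}\label{e:example}
 dX_t=-\Big(X_t+\frac{4X_t}{1+X_t^2}\Big)dt+\sqrt2\,dW_t
\end{equation}
into a Pearson diffusion, yet $X$ is polynomial for the algebra generated by $x^3+3x$, $x^4+2x^2$ and $x^5-5x$. We characterise all such examples. On closed manifolds the freedom has limits, and we exhibit state spaces on which every choice fails.

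{\em Related literature:}
The classification for ordinary polynomials in one variable goes back to Bochner \cite{Bo}; see Mazet \cite{Ma} and Forman and S{\o}rensen \cite{FS} for diffusions. The theory on subsets of $\R^N$ is developed in Cuchiero, Keller-Ressel and Teichmann \cite{CKT} and Filipovi\'c and Larsson \cite{FL}. Bakry, Orevkov and Zani \cite{BOZ} classify the reversible models on bounded planar domains. In these classifications the coordinates are given in advance.

The operators in our scalar classification are exceptional operators in the sense of Garc\'ia-Ferrero, G\'omez-Ullate and Milson \cite{GGM}, who prove that such operators have trivial monodromy and are Darboux transforms of classical ones. Their starting point is a variable in which there are polynomial eigenfunctions of all but finitely many degrees. Here no such variable is given, and the algebra may have any transcendence degree. Diffusions obtained by Darboux transformations are studied by Kuznetsov and Yuan \cite{KY1,KY2}, and we do not claim \eqref{e:example} as a new diffusion. Our local condition at a pole is a trivial monodromy condition as in Duistermaat and Gr\"unbaum \cite{DG}, and the associated algebras are quasi-invariants as in Chalykh and Veselov \cite{CV}. The absence of residues used in Lemma \ref{l:rankone} is a Stieltjes relation, cf.\ Veselov \cite{Ve}.

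Greilhuber and Speciel \cite{GS} recently considered closed manifolds whose Laplace eigenfunctions span an algebra. Among other things they ask whether this algebra must be finitely generated and whether the geodesic flow can be ergodic.

{\em Main results and discussion on the framework of Benth, Detering and Kr\"uhner \cite{BDK}:}
The results of \cite{BDK} describe a polynomial process after its state space has been linearised: the drift is affine and the covariance is quadratic. We ask what this means for the diffusion on its original state space.

Theorem \ref{t:scalar} states that a scalar diffusion with smooth coefficients is polynomial if and only if, in a suitable variable $z$, its generator is
$$ p(z)\partial_z^2+\Big(q(z)-2p(z)\sum_{j=1}^k\frac{m_j}{z-z_j}\Big)\partial_z,\qquad \deg p\le2,\quad\deg q\le1, $$
where the $m_j$ are positive integers and $m_j$ explicit equations hold at each $z_j$. Corollary \ref{c:simple} solves these equations when all $m_j$ equal one. Higher weights occur as well (Example \ref{ex:two}), and for them we do not list the solutions.

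Theorem \ref{t:uniruled} holds in every dimension and for every drift. It identifies a closed oriented state space with a real component of a uniruled variety. By theorems of Comessatti, Viterbo and Eliashberg, this excludes all manifolds which admit negative curvature (Corollary \ref{c:negative}). For surfaces the resulting topological condition is also sufficient. In higher dimension we only prove necessity.

Both theorems rest on Proposition \ref{p:regular}. It shows that the covariance stays regular on the normalisation of the linearised state space, however singular that space is. Finite generation of the grading is assumed throughout, so the questions of \cite{GS} are not settled here.

\subsection{Notations}
$E$ is a connected smooth manifold without boundary. $\GG$ is an elliptic second order operator on $E$ with smooth real coefficients, positive definite principal part and $\GG1=0$. We write
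$$\Gamma(f,g):=\tfrac12\big(\GG(fg)-f\GG g-g\GG f\big).$$
Functions may be complex valued, and $\Gamma$ is complex bilinear. An \emph{exponential polynomial} is a finite linear combination of functions $x^ie^{\kappa x}$ with integers $i\ge0$ and $\kappa\in\C$. For a germ $f$ at $0$ we denote its even and odd parts by $f_e$ and $f_o$.

\section{Polynomial Structures and Polynomial Diffusions}
In this section we specify the gradings under consideration and relate them to \cite{BDK}.

\begin{definition}\label{d:structure}
Let $f_1,\dots,f_N$ be smooth functions on $E$, not all constant, and assign to each a positive integer weight. Let $\PP_n$ be the complex span of the monomials in $f_1,\dots,f_N$ of weighted degree at most $n$. We call $\PP=\bigcup_n\PP_n$ a {\em polynomial structure} for $\GG$ if $\GG\PP_n\subseteq\PP_n$ for all $n$. It is {\em real} if each $\PP_n$ is closed under complex conjugation.
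\end{definition}

The graded algebra $\bigoplus_n\PP_n$ is finitely generated, so one of its Veronese subalgebras is generated in degree one. That is, for some $m$ every $\PP_{nm}$ is spanned by products of $n$ elements of $\PP_m$. After regrading we may therefore assume that all weights equal one, and we do so in all proofs of necessity. With $f=(f_1,\dots,f_N)$ we then have
\begin{equation}\label{e:ab}
 \Gamma(f_i,f_j)=a_{ij}(f),\qquad \GG f_i=b_i(f)
\end{equation}
for ordinary polynomials $a_{ij}$ and $b_i$ of degrees at most two and one.

\begin{remark}
Let $X$ be a non-exploding diffusion with generator $\GG$, and let $\PP$ be a real polynomial structure with real generators. By \eqref{e:ab}, $f(X)$ is a polynomial diffusion in $\R^N$. The moment formula \cite[Theorem 3.1]{FL} shows that $X$ is a $\PP$-polynomial process in the sense of \cite{BDK} with action $T_h=e^{h\GG}$.

Conversely, let $\PP_n$ be spanned by weighted monomials as above, and let $X$ be $\PP$-polynomial with the same action $T$ for every starting point. Then $T_h=e^{hG}$ on $\PP_n$ for a linear map $G$. It\^o's formula for the martingale $T_{h-t}g(X_t)$ gives $G=\GG$, so $\PP$ is a polynomial structure.
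\end{remark}

The next example provides many closed state spaces.

\begin{example}\label{ex:quotient}
The Laplacian of a bi-invariant metric on a compact connected Lie group has a real polynomial structure, generated by the entries of a faithful orthogonal representation.

Suppose that $\GG$ has a real structure $\PP$ which separates points, and that a compact Lie group acts freely on $E$ and preserves $\GG$ and each $\PP_n$. Then $\GG$ induces an elliptic operator on the quotient. By Hilbert's finiteness theorem the invariants in $\PP$ form a polynomial structure for it, and they separate orbits. This covers compact homogeneous spaces and biquotients, as well as the Klein bottle as a quotient of the torus.
\end{example}

\section{Algebraic Structure of Finitely Generated Polynomial Actions}
In this section we examine $\Gamma$ along the divisors of a normal projective model of $\PP$. The following assumption will be verified in both applications.

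\begin{assumption}\label{a:domain}
All weights equal one and $\PP$ has no zero divisors.
\end{assumption}

Let $K$ be the fraction field of $\PP$ and $\nu$ its transcendence degree over $\C$. Since $\Gamma$ is a derivation in each argument, $\Gamma$ and $\GG$ extend to $K$. For every transcendence basis $t_1,\dots,t_\nu$ we have
$$ \GG=\sum_{i,j}\Gamma(t_i,t_j)\partial_{t_i}\partial_{t_j}+\sum_i(\GG t_i)\partial_{t_i}. $$

The generators embed $\operatorname{Spec}\PP$ in $\C^N$. Let $Y$ be the normalisation of its closure in $\mathbb P^N$. A \emph{place} is the valuation $v$ of a prime divisor of $Y$, and $\OO_v$ is its valuation ring. The place is \emph{at infinity} if $v(f_i)<0$ for some $i$, and at least one such place exists. \emph{Coordinates} at $v$ consist of a uniformiser $t$ and elements $y_2,\dots,y_\nu\in\OO_v$ whose residues form a transcendence basis of the residue field. The partial derivatives in such coordinates preserve $\OO_v$.

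We use Seidenberg's theorem \cite{Se}: every derivation of a finitely generated domain over $\C$ preserves its integral closure. The next lemma is a second order counterpart.

\begin{lemma}\label{l:normal}
Let $B\subseteq K$ be a finitely generated algebra with fraction field $K$ and $\GG B\subseteq B$. Let $v$ be the valuation of a height one prime of the integral closure of $B$. Then $\Gamma(\OO_v,\OO_v)\subseteq\OO_v$.
\end{lemma}
\begin{proof}
The integral closure is finite over $B$, so there are coordinates $(t,y)$ at $v$ with $y_i\in B$. Each $\Gamma(y_i,\cdot)$ is a derivation of $B$ and hence preserves $\OO_v$. Thus
$$ \GG=\alpha\,\partial_t^2+\gamma\,\partial_t+\mathcal R,\qquad \alpha:=\Gamma(t,t),\quad\gamma:=\GG t, $$
where $\mathcal R$ has coefficients in $\OO_v$ and lowers $v$ by at most one. It remains to show that $\alpha\in\OO_v$.

Suppose not, and put $\ell:=\max\{2-v(\alpha),1-v(\gamma)\}\ge3$. Let $\alpha_0$ and $\gamma_0$ be the residues of $\alpha t^{\ell-2}$ and $\gamma t^{\ell-1}$. They are not both zero. If $v(g)=s$, then $v(\GG g)=s-\ell$ unless
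\begin{equation}\label{e:indicial}
 \alpha_0s(s-1)+\gamma_0s=0.
\end{equation}
The set $v(B\setminus\{0\})$ is a semigroup of non-negative integers which generates $\Z$, so it meets every residue class modulo $\ell$. Since $\GG B\subseteq B$, its smallest element in each class solves \eqref{e:indicial}. But \eqref{e:indicial} has at most two solutions.
\end{proof}

\begin{proposition}\label{p:regular}
For every place $v$ we have $\Gamma(\OO_v,\OO_v)\subseteq\OO_v$. If $v$ is at infinity and $t$ is any uniformiser, then
$$ \Gamma(t,\OO_v)\subseteq t\OO_v,\qquad \Gamma(t,t)\in t^2\OO_v. $$
\end{proposition}
\begin{proof}
If $v$ is not at infinity, apply Lemma \ref{l:normal} with $B=\PP$.

Otherwise we may assume that $v(f_1)=\min_iv(f_i)<0$. Put $u:=1/f_1$. The algebra $B:=\bigcup_nu^n\PP_n$ is the coordinate ring of an affine chart of the projective closure, and $v$ comes from a height one prime of its integral closure. For $g\in\PP_n$ we have
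\begin{align*}
 \GG(u^ng)&=u^n\GG g-nu^{n+1}\big(2\Gamma(f_1,g)+g\GG f_1\big)+n(n+1)u^{n+2}g\,\Gamma(f_1,f_1),\\
 u^{-1}\Gamma(u,u^ng)&=-u^{n+1}\Gamma(f_1,g)+nu^{n+2}g\,\Gamma(f_1,f_1).
\end{align*}
Both right-hand sides lie in $B$. Lemma \ref{l:normal} therefore gives the first claim. Moreover, $\delta:=u^{-1}\Gamma(u,\cdot)$ is a derivation of $B$, so it preserves $\OO_v$, and $\delta u=u^3\Gamma(f_1,f_1)\in uB$.

Write $u=t^k\varepsilon$ with $k\geq1$ and a unit $\varepsilon$. For $g\in\OO_v$,
\begin{equation}\label{e:delta}
 \delta g=k\,\Gamma(t,g)/t+\Gamma(\varepsilon,g)/\varepsilon.
\end{equation}
This shows that $\Gamma(t,g)\in t\OO_v$. From $\delta u/u=k\,\delta t/t+\delta\varepsilon/\varepsilon$ we obtain $\delta t\in t\OO_v$. Taking $g=t$ in \eqref{e:delta} now gives $\Gamma(t,t)\in t^2\OO_v$.
\end{proof}

\begin{remark}\label{r:cover}
We will pass to extensions $\tilde K=K(\sqrt h)$ with $0\neq h\in K$, and to the normalisation $\tilde Y$ of $Y$ in $\tilde K$. Each place $\tilde v$ of $\tilde Y$ lies above a place $v$ of $Y$. If $v(h)$ is even, then $\tilde v$ is unramified and coordinates at $v$ are coordinates at $\tilde v$. If $v(h)$ is odd, then $\tilde v$ is ramified. In that case we can choose coordinates $(t,y)$ at $v$ with $t=s^2$, and $(s,y)$ are coordinates at $\tilde v$.
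\end{remark}

\section{Drift Structure for Scalar Polynomial Diffusions}
In this section and the next, $E$ is an open interval. We use the Lamperti coordinate $x$, in which
$$ \GG=\partial^2+\beta\partial,\qquad \Gamma(f,g)=f'g'. $$
We show that the drift of a polynomial diffusion extends to the complex plane, and we describe its poles.

\begin{proposition}\label{p:exp}
Every element of a polynomial structure $\PP$ is an exponential polynomial in $x$. In particular, Assumption \ref{a:domain} holds and $\beta$ extends meromorphically to $\C$.
\end{proposition}
\begin{proof}
Let $f_1$ be non-constant, and let $\chi$ be the characteristic polynomial of $\GG$ on $\PP_1$. For every $x_0\in E$ the function $f_1-f_1(x_0)$ solves the regular linear equation $\chi(\GG)g=0$, so it cannot vanish to infinite order. Hence the zeros of $f_1'$ are isolated.

Let $J$ be a component of $\{f_1'\ne0\}$. On $J$ we have $f_i'=a_{i1}(f)/\sqrt{a_{11}(f)}$, locally with a holomorphic branch of the root. Thus $f$ is analytic on $J$, and $\PP|_J$ satisfies Assumption \ref{a:domain}. Put $\tilde K:=K(f_1')$. For non-constant $g\in K$ we have $0\neq g'f_1'\in K$. Hence $\tilde K=K(g')$, and $\partial$ preserves $\tilde K$.

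Let $\tilde v$ be a place of $\tilde Y$ above $v$. Choose coordinates as in Remark \ref{r:cover}, with $s:=t$ in the unramified case. By Proposition \ref{p:regular}, the squares of $t'$ and $y_i'$ lie in $\OO_v$, so $t',y_i'\in\OO_{\tilde v}$. In the ramified case $v(t'^2)$ is odd because $\tilde K=K(t')$, and so $s'=t'/(2s)\in\OO_{\tilde v}$. At infinity we have $v(t'^2)\ge2$, which gives $s'\in s\OO_{\tilde v}$ in both cases.

Therefore $\partial=s'\partial_s+\sum_iy_i'\partial_{y_i}$ preserves every $\OO_{\tilde v}$, and it does not lower $\tilde v$ at infinity. It follows that $\partial$ preserves
$$ \big\{g\in\tilde K:\ \tilde v(g)\ge\min\{0,\tilde v(f_1),\dots,\tilde v(f_N)\}\text{ for all places }\tilde v\big\}. $$
This space is finite dimensional because $\tilde Y$ is normal and projective. It contains the $f_i$, which are thus exponential polynomials on $J$. On adjacent components these exponential polynomials have the same Taylor series at the common endpoint, so they coincide. Finally, $\beta=(\GG f_1-f_1'')/f_1'$.
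\end{proof}

\begin{lemma}\label{l:pole}
Let $\beta$ be a meromorphic germ with a pole at $0$. Let $A$ be an algebra of holomorphic germs at $0$ which contains the constants and a non-constant germ, and which is invariant under $\GG=\partial^2+\beta\partial$. Then the pole is simple and one of the following holds.
\begin{enumerate}
\item[(E)] All elements of $A$ are even, and $\beta$ is odd.
\item[(C)] The residue of $\beta$ is $-2m$ for an integer $m\ge1$, and $\beta_e=O(x^{2m})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S$ be the semigroup of vanishing orders of the non-zero elements of $A$. If $f\in A$ has order $s>0$, then $f'^2=\Gamma(f,f)\in A$ has order $2s-2$. So $\gcd S$ divides $2$.

If the pole had order $\ell\ge2$, then $\GG$ would lower each positive order by exactly $\ell+1$. All elements of $S$ would then be multiples of $\ell+1\ge3$, which is impossible. Thus the pole is simple, with residue $c\ne0$, and
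\begin{equation}\label{e:lower}
 \GG x^s=s(s-1+c)x^{s-2}+O(x^{s-1}).
\end{equation}

{\em The case $\gcd S=2$:} Choose $u$ of order two in the fraction field of $A$. All elements of this field have even order, so they are formal Laurent series in $u$. This applies in particular to $u'^2=\Gamma(u,u)$. Writing $u=\eta^2$, we obtain $\eta'=h(\eta^2)$ for a formal power series $h$, with $\eta(0)=0$. The series $-\eta(-x)$ solves the same initial value problem, so $\eta$ is odd. Hence all elements of $A$ are even, and $\beta=(\GG f-f'')/f'$ is odd.

{\em The case $\gcd S=1$:} Now $S$ contains all large integers. By \eqref{e:lower}, its smallest odd element $2m+1$ satisfies $c=-2m$, and $m\geq1$ since $c\neq0$. The factor $s-1+c$ is non-zero for even $s$, so \eqref{e:lower} also shows that $A$ contains a germ $f=x^2+O(x^3)$.

Suppose that $\varepsilon x^\lambda$ is the lowest odd term of $f$. Then $f'^2-4f=O(x^3)$ has lowest odd term $4(\lambda-1)\varepsilon x^\lambda$. The powers $f^i$ with $i\ge2$ have no odd terms of order at most $\lambda$. Subtracting a combination of them from $f'^2-4f$ leaves an element of order $\lambda$. Hence $\lambda\ge2m+1$, and so $f_o=O(x^{2m+1})$.

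The elements of $S$ below $2m+1$ are even, so every element of $A$ is a polynomial in $f$ up to $O(x^{2m+1})$. Its odd part is therefore $O(x^{2m+1})$. We apply this to $\GG f$, for which
\begin{equation}\label{e:odd}
 (\GG f)_o=\big(f_o''+\beta_of_o'\big)+\beta_ef_e'.
\end{equation}
The bracket is $O(x^{2m+1})$ because its terms of order $2m-1$ cancel. Since $f_e'$ has order one, we conclude that $\beta_e=O(x^{2m})$.
\end{proof}

\section{Classification of Scalar Polynomial Diffusions}
We first define the normal form and show that it yields polynomial structures. The converse is then proved separately for $\nu=1$ and $\nu\ge2$.

\begin{definition}\label{d:normal}
We say that $\GG$ is of {\em exceptional Pearson type} if there are
\begin{itemize}
\item complex polynomials $p\ne0$ and $q$ with $\deg p\le2$ and $\deg q\le1$,
\item distinct points $z_1,\dots,z_k\in\C$, $k\geq0$, with $p(z_j)\ne0$, and integers $m_j\ge1$,
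\item a non-constant smooth function $z:E\to\C\setminus\{z_1,\dots,z_k\}$,
\end{itemize}
such that
$$ \Gamma(z,z)=p(z),\qquad \GG z=r(z):=q(z)-2p(z)\sum_{j=1}^k\frac{m_j}{z-z_j}, $$
and the following holds for each $j$. In the local coordinate $\xi=\int_{z_j}^zp^{-1/2}$, write $p\partial_z^2+r\partial_z=\partial_\xi^2+\beta_j\partial_\xi$. Then
\begin{equation}\label{e:M}
 \beta_j(\xi)+\beta_j(-\xi)=O(\xi^{2m_j}).
\end{equation}
\end{definition}

The residue of $\beta_j$ is $-2m_j$, and \eqref{e:M} consists of $m_j$ algebraic equations. The Pearson generators correspond to $k=0$.

\begin{proposition}\label{p:sufficient}
If $\GG$ is of exceptional Pearson type, then it has a polynomial structure. The structure is real if $z$, $p$ and $q$ are real and the weighted set of poles is invariant under conjugation.
\end{proposition}
\begin{proof}
Let $A$ be the set of $f\in\C[z]$ whose odd part in the coordinate $\xi$ at $z_j$ is $O(\xi^{2m_j+1})$ for every $j$. This is a subalgebra of finite codimension.

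Let $f\in A$. Its derivative vanishes at each $z_j$, so $pf_{zz}+rf_z$ is a polynomial. This polynomial lies in $A$ by \eqref{e:odd} and \eqref{e:M}. Its degree is at most that of $f$, because $r=O(z)$ at infinity.

The degrees occurring in $A$ form a finitely generated semigroup. Choose elements of $A$ whose degrees generate it, and use these degrees as weights. Their monomials of weighted degree at most $n$ span $\{f\in A:\deg f\le n\}$. Composing with $z$ gives a polynomial structure. Under the stated conditions $A$ is closed under conjugation.
\end{proof}

\begin{lemma}\label{l:curve}
If $\GG$ has a polynomial structure with $\nu=1$, then it is of exceptional Pearson type.
\end{lemma}
\begin{proof}
Here $Y$ is a smooth projective curve. By Proposition \ref{p:regular}, $\Gamma$ is a non-zero holomorphic section of $T_Y^{\otimes2}$ which vanishes at least twice at each place at infinity. This bundle has degree $4-4\operatorname{genus}(Y)$, so $Y=\mathbb P^1$. Write $K=\C(z)$ with $z=\infty$ a place at infinity. Then $p:=\Gamma(z,z)$ is a polynomial in $z$ of degree at most two, and any other place at infinity is a double zero of $p$.

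As a function of $x$, $z$ is meromorphic and solves $z'^2=p(z)$. Hence it is an affine function of one of $x$, $(x-x_0)^2$, $\cosh\omega(x-x_0)$ or $e^{\omega x}$. In particular, $z$ is entire and takes every value which is not a double zero of $p$. We now examine the rational function $r(z):=\GG z=z''+\beta z'$.

{\em Places at infinity:} Take $f\in\PP_1$ with a pole of maximal order at the place. Neither $\GG f$ nor $pf_{zz}$ has a pole of higher order, so the same holds for $rf_z$. Thus $r=O(z)$ at $z=\infty$, and $r$ is regular at any other place at infinity.

{\em A double zero of $p$ which is not at infinity:} If $r$ had a pole of order $\ell\geq1$ there, then $\GG$ would lower each positive vanishing order by exactly $\ell+1$. All orders in $\PP$ would be multiples of $\ell+1$, contradicting $K=\C(z)$.

{\em A simple zero of $p$:} It equals $z(x_0)$ with $z'(x_0)=0$. By Lemma \ref{l:pole}, $\beta$ has at most a simple pole at $x_0$. So $r$ is regular there.

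Thus every pole $z_j\in\C$ of $r$ satisfies $p(z_j)\ne0$. Write $z_j=z(x_0)$. Then $\xi=\pm(x-x_0)$, and $\beta$ has a pole at $x_0$. Alternative (E) of Lemma \ref{l:pole} is excluded, since $z\in K$ and $z'(x_0)\ne0$. Alternative (C) gives \eqref{e:M} and shows that $r$ has a simple pole with residue $-2m_jp(z_j)$. Consequently $q:=r+2p\sum_jm_j/(z-z_j)$ is a polynomial of degree at most one. Finally, $z$ avoids the $z_j$ on $E$ because $\GG z$ is smooth.
\end{proof}

Now let $\nu\ge2$. This occurs, for instance, for Brownian motion with the generators $e^x$ and $e^{\sqrt2x}$. Let $\Lambda\subset\C$ be the group generated by the exponents of $f_1,\dots,f_N$, and put
$$ R:=\operatorname{span}\{x^ie^{\kappa x}:i\ge0,\ \kappa\in\Lambda\}. $$
This is the coordinate ring of $H:=\C\times\operatorname{Hom}(\Lambda,\C^*)$. It is a unique factorisation domain with units $ce^{\kappa x}$, and $\beta$ lies in its fraction field.

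For $h=(x_0,\chi)\in H$, the substitution $x\mapsto x_0+x$, $e^{\kappa x}\mapsto\chi(\kappa)e^{\kappa x}$ is an automorphism $g\mapsto g^h$ of $R$. It commutes with $\partial$ and satisfies $g^h(0)=g(h)$. Hence Lemma \ref{l:pole} applies to $\PP^h$ whenever $\beta^h$ has a pole at $0$.

\begin{lemma}\label{l:factors}
Let $\nu\ge2$, and let $\tau_1,\dots,\tau_n\in R$ be the distinct irreducible factors of the reduced denominator of $\beta$. Then there are integers $m_j\ge1$ such that
$$ V:=\beta+2\sum_jm_j\frac{\tau_j'}{\tau_j}\in R,\qquad F:=\beta^2+4\sum_jm_j^2\Big(\frac{\tau_j'}{\tau_j}\Big)'\in R. $$
\end{lemma}
\begin{proof}
Let $\tau$ be one of the factors and $Z\subset H$ its zero set. By Hadamard's theorem, an exponential polynomial with finitely many zeros in $\C$ is a polynomial times an exponential. So either $\tau$ has infinitely many zeros, or it is a unit times $x-x_0$. In particular $\tau$ has a zero, so it does not divide $\tau'$. Thus for general $h\in Z$ the function $\tau^h$ has a simple zero at $0$. The pole order at $0$ of $g^h$, for a given fraction $g$ and general $h\in Z$, is therefore the pole order of $g$ along $Z$.

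Evenness of all elements of $\PP^h$ is a Zariski closed condition on $h$. Suppose that it holds on all of $Z$. If $\tau$ has infinitely many zeros, then the elements of $\PP$ are even about two different points and so have a common period $T$. This gives $\PP\subseteq\C[e^{\pm2\pi\mathrm ix/T}]$. If $\tau=x-x_0$, write $f\in\PP$ as $\sum_\kappa\ell_\kappa(x)e^{\kappa x}$. Then $\sum_\kappa\chi(\kappa)\ell_\kappa(x_0+x)e^{\kappa x}$ is even for every $\chi$. Hence each summand is even, which gives $\PP\subseteq\C[x]$. Both conclusions contradict $\nu\ge2$.

Therefore (C) holds for general $h\in Z$. The pole of $\beta$ along $Z$ is simple, and the residue $\tau\beta/\tau'$ is a rational function on the irreducible variety $Z$ with negative even integer values. So it equals a constant $-2m$. For general $h\in Z$ we obtain
$$ \beta^h=-\frac{2m}x+O(x),\qquad \Big(\frac{\tau'}\tau\Big)^h=\frac1x+O(1). $$
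Hence $V^h$ and $F^h$ are regular at $0$. Thus $V$ and $F$ have no pole along $Z$, and they have no other possible poles than the zero sets of the $\tau_j$.
\end{proof}

\begin{lemma}\label{l:rankone}
If $\GG$ has a polynomial structure with $\nu\ge2$, then it is of exceptional Pearson type, with $z=x$ or $z=e^{\omega x}$.
\end{lemma}
\begin{proof}
Call a total group order on $\Z\times\Lambda$ \emph{admissible} if $(1,0)>0$. Call it \emph{lexicographic} if, in addition, it compares the $\Lambda$-components first. For $0\neq g\in R$, let $\ord g$ be the largest $(i,\kappa)$ such that $x^ie^{\kappa x}$ occurs in $g$. We extend $\ord$ additively to fractions. Differentiation does not increase $\ord$. If $\ord g=(i,\kappa)$, then $g'/g-\kappa$ has negative order or vanishes.

{\em $V$ is constant:} Suppose that $\ord V=(i_0,\kappa_0)>0$ for a lexicographic order. Then $\ord\beta=\ord V$, so
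$$\ord\GG f=\ord f'+(i_0,\kappa_0)$$
for all non-constant $f\in\PP$. Let $\ord f=(i,\kappa)$. If $\kappa\ne0$, then $\ord f'=\ord f$. If $\kappa=0$ and $i>0$, then $\ord f'=(i-1,0)$. The iterates $\GG^lf$ span a finite dimensional space, so they have only finitely many orders.

Assume first that $V$ is a non-constant polynomial in $x$. Since $\nu\ge2$, we can choose $f$ and the order such that $\kappa\ne0$. Then the orders of $\GG^lf$ increase forever, a contradiction.

If $V\notin\C[x]$, choose the order such that $\kappa_0>0$. For every non-zero $f\in\PP$ the iterates must reach the order $(i+li_0,0)$ for some first $l\ge0$. If $i+li_0>0$, the next iterate has exponent $\kappa_0$, and the orders again increase forever. Hence $\ord f=(0,-l\kappa_0)$. For $f\in\PP_n$ we have $l=O(n)$, since the exponents of $f$ are sums of at most $n$ exponents of the generators. The dimension of $\PP_n$ is the number of orders occurring in it, so $\dim\PP_n=O(n)$. This contradicts $\nu\ge2$.

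{\em $F$ is constant:} We now have $\beta=c-2\psi'/\psi$ with $c\in\C$ and $\psi:=\prod_j\tau_j^{m_j}$. Take any admissible order and let $\ord\psi=(i,\kappa)$. Then $F$ equals $(c-2\kappa)^2$ up to terms of negative order. Every non-constant element of $R$ has positive order for some admissible order, so $F$ is constant. Moreover,
\begin{equation}\label{e:vertex}
 (c-2\kappa)^2=F\quad\text{whenever }\ord\psi=(i,\kappa)\text{ for an admissible order.}
\end{equation}

{\em Reduction to one variable:} If $\psi$ has a single exponent, then $\beta=c'-2\sum_jn_j/(x-x_j)$ with $c'\in\C$ and positive integers $n_j$. In this case we take $z=x$.

Otherwise, consider the convex hull of the exponents of $\psi$ in $\Lambda\otimes\R$. Each vertex is the leading exponent for some lexicographic order. By \eqref{e:vertex} there are exactly two vertices $\kappa_\pm$, and $c-2\kappa_\pm\ne0$. So the exponents lie in $\kappa_-+\omega\Z$ for some $\omega\in\Lambda$, with $\kappa_+-\kappa_-$ a positive multiple of $\omega$.

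Fix a lexicographic order for which $\kappa_\pm$ is leading. Let $\ell_j(x)$ be the coefficient of the leading exponential in $\tau_j$, and let $\ell:=\prod_j\ell_j^{m_j}$. Discarding the terms with negative exponent in the definition of $F$ gives
$$ F=\Big(c-2\kappa_\pm-2\frac{\ell'}{\ell}\Big)^2+4\sum_jm_j^2\Big(\frac{\ell_j'}{\ell_j}\Big)'. $$
The coefficient of $1/x$ at infinity is $-4(c-2\kappa_\pm)\deg\ell$, so $\ell$ is constant. Thus $e^{\kappa_+x}$ and $e^{\kappa_-x}$ have constant coefficients in $\psi$.

If $\psi$ contained a positive power of $x$, an admissible order which compares powers of $x$ first would have a leading exponent different from $\kappa_\pm$. This contradicts \eqref{e:vertex}. Hence $\psi=e^{\kappa_-x}P(z)$ with $z=e^{\omega x}$ and a polynomial $P$ with $P(0)\neq0$. If $P$ has the zeros $z_j$ with multiplicities $n_j$, then
$$ \Gamma(z,z)=\omega^2z^2,\qquad \GG z=c'z-2\omega^2z^2\sum_j\frac{n_j}{z-z_j} $$
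for some $c'\in\C$.

In both cases the coefficients have the required form with weights $n_j$, and $z$ avoids the poles on $E$ because $\beta$ is smooth there. Either alternative of Lemma \ref{l:pole}, applied at a pole of $\beta$, implies \eqref{e:M}.
\end{proof}

We arrive at the main result of this section.

\begin{theorem}\label{t:scalar}
An elliptic generator with smooth coefficients on an open interval has a polynomial structure if and only if it is of exceptional Pearson type.
\end{theorem}
\begin{proof}
Combine Proposition \ref{p:sufficient} with Lemmas \ref{l:curve} and \ref{l:rankone}.
\end{proof}

\begin{corollary}\label{c:simple}
Let all $m_j$ equal one and put $\tau(z):=\prod_j(z-z_j)$. Then \eqref{e:M} holds at all poles if and only if, for some $\lambda\in\C$,
$$ p\tau_{zz}+(p_z-q)\tau_z=\lambda\tau. $$
In this case the polynomials $f$ for which $\tau$ divides $f_z$ form a polynomial structure.
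\end{corollary}
\begin{proof}
We have $\beta_j=(r-p_z/2)/\sqrt p$ and $z-z_j=\sqrt{p(z_j)}\,\xi+p_z(z_j)\xi^2/4+O(\xi^3)$. Hence the constant term of $\beta_j$ is the value at $z_j$ of
$$ p^{-1/2}\big(q-p_z-p\,\tau_{zz}/\tau_z\big). $$
These values all vanish if and only if $\tau$ divides $p\tau_{zz}+(p_z-q)\tau_z$, which has degree at most $\deg\tau$. The last claim describes the algebra $A$ in Proposition \ref{p:sufficient}.
\end{proof}

Thus $\tau$ is a classical polynomial, namely an eigenfunction of the Pearson generator with drift $p_z-q$. The generator $\GG$ is the Siegmund dual of the Doob transform of that generator by $\tau$. We close the section with two examples.

\begin{example}
The choice $p=1$, $q=-z$, $\tau=1+z^2$ gives \eqref{e:example} and the generators listed there. For instance,
$$\E[X_t^3+3X_t]=e^{-3t}(X_0^3+3X_0).$$
For a Pearson generator, $\beta=(q(z)-z'')/z'$ has poles only at zeros of $z'$, and it is odd about each of them. The drift in \eqref{e:example} has poles at $\pm\mathrm i$ but is not periodic. So it is not of Pearson type in any variable. The same holds for every Hermite polynomial of even positive degree at imaginary argument in place of $\tau$.
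\end{example}

\begin{example}\label{ex:two}
Consider on $(0,\infty)$ the square root diffusion
$$ dZ_t=\Big(\frac34(1-Z_t)-\frac{4Z_t}{1+Z_t}\Big)dt+\sqrt{2Z_t}\,dW_t. $$
It has a single pole $z_1=-1$, of weight two. With $z=x^2/4$ we find
$$ \beta(x)=-\frac4{x-2\mathrm i}+h(x),\qquad h(x):=\frac1{2x}-\frac{3x}8-\frac4{x+2\mathrm i}. $$
Since $h(2\mathrm i)=h''(2\mathrm i)=0$, condition \eqref{e:M} holds and the generator has a real polynomial structure.
\end{example}

\section{State Spaces of Elliptic Polynomial Diffusions}
In this section we turn to closed manifolds. We first show that a polynomial structure makes the state space algebraic. Then we read off its canonical class from Proposition \ref{p:regular}.

\begin{assumption}\label{a:closed}
$E$ is compact of dimension $d\geq1$, and $\GG$ has a real polynomial structure $\PP$ which separates the points of $E$.
\end{assumption}

We choose real generators $f=(f_1,\dots,f_N)$ of weight one.

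\begin{lemma}\label{l:algebraic}
The map $f$ embeds $E$ as a real analytic submanifold of $\R^N$. Assumption \ref{a:domain} holds, and $\nu=d$.
\end{lemma}
\begin{proof}
By the Stone--Weierstrass theorem, $\PP$ is dense in $L^2(E)$. For large $c$, the operator $c-\GG$ is an isomorphism $H^{s+2}\to H^s$ of Sobolev spaces, and it is bijective on each $\PP_n$. Hence $\PP$ is dense in every $H^{2l}$ and thus in $C^1(E)$. So $f$ is an embedding.

Near a given point, say $y=(f_1,\dots,f_d)$ are coordinates and $f_j=\phi_j(y)$. By \eqref{e:ab},
$$ a_{jk}(f)=\sum_{l\le d}\partial_l\phi_j\,a_{lk}(f),\qquad k\le d. $$
The matrix $(a_{lk})_{l,k\le d}$ is invertible by ellipticity, so $\nabla\phi$ is an analytic function of $(y,\phi)$. Integrating along rays shows that $\phi$ is analytic. Since $E$ is connected, $\PP$ has no zero divisors. Clearly $\nu\ge d$.

The operator $\sum a_{ij}\partial_i\partial_j+\sum b_i\partial_i$ acts on ordinary polynomials of degree at most $n$ with norm $O(n^2)$ for the $\ell^1$-norm of the coefficients. The restriction of $\GG$ to $\PP_n$ is a quotient of it, so its eigenvalues are $O(n^2)$. Let $e_1,\dots,e_m$ be an $L^2$-orthonormal basis of $\PP_n$. The min-max principle with Weyl's law, and then G{\aa}rding's inequality, give
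$$ m^{1+2/d}\le C_1\sum_j\|e_j\|_{H^1}^2\le C_2\operatorname{Re}\operatorname{tr}\big((c-\GG)|_{\PP_n}\big)\le C_3n^2m. $$
Hence $\dim\PP_n=O(n^d)$, and so $\nu\le d$.
\end{proof}

Let $\tilde E$ be $E$ itself if $E$ is orientable, and its orientation double cover otherwise. Recall that a complex projective variety is \emph{uniruled} if a general point lies on a rational curve. We use the criterion of Miyaoka and Mori \cite{MM}: a smooth projective variety is uniruled if a general point lies on an irreducible curve on which the canonical class has negative degree.

\begin{theorem}\label{t:uniruled}
Under Assumption \ref{a:closed}, $\tilde E$ is diffeomorphic to a connected component of the real locus of a smooth projective variety which is defined over $\R$ and uniruled.
\end{theorem}
\begin{proof}
{\em Construction of the variety:} Orient $\tilde E$, and let $\Omega$ be the volume form of the Riemannian metric with cometric $\Gamma$. For $I=(i_1,\dots,i_d)$ define real analytic functions on $\tilde E$ by
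$$ df_{i_1}\wedge\dots\wedge df_{i_d}=w_I\,\Omega. $$
Then $w_Iw_J=\det\big(\Gamma(f_i,f_j)\big)_{i\in I,j\in J}\in\PP$. Hence $\PP[(w_I)_I]$ is a domain which is integral over $\PP$. Its fraction field is $\tilde K=K(w_I)$ for any $I$ with $w_I\ne0$. Let $\tilde Y$ be the normalisation of $Y$ in $\tilde K$. It is defined over $\R$.

The $w_I$ have no common zero, and they change sign under the deck transformation if there is one. So $(f,(w_I)_I)$ embeds $\tilde E$ as an analytic submanifold of a Euclidean space. Its complex Zariski closure is irreducible of dimension $d$ by Lemma \ref{l:algebraic}, and the normalisation of this closure is the affine part of $\tilde Y$.

Near any point of $\tilde E$, the complexification of $\tilde E$ is a smooth germ of dimension $d$ inside the Zariski closure. It is therefore one of the local analytic branches. Normalisation separates the branches and is an isomorphism over a smooth branch. Thus $\tilde E$ lifts to an open subset of $\tilde Y(\R)$ consisting of smooth points. Since $\tilde E$ is compact and connected, this subset is a component.

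By Hironaka's theorem there is a projective resolution $\hat Y\to\tilde Y$ over $\R$ which is an isomorphism over the smooth locus. So $\tilde E$ is also a component of $\hat Y(\R)$.

{\em The divisor of the volume form:} The form $\Omega=df_{i_1}\wedge\dots\wedge df_{i_d}/w_I$ is a rational $d$-form on $\tilde Y$. Let $\tilde v$ be a place above $v$, and choose coordinates $(t,y)$ as in Remark \ref{r:cover}. Let $\Delta\ne0$ be the determinant of the matrix of $\Gamma$ in these coordinates. Then $\tilde K=K(\sqrt\Delta)$ and
$$ \Omega=\pm\frac{dt\wedge dy_2\wedge\dots\wedge dy_d}{\sqrt\Delta}. $$
Proposition \ref{p:regular} gives $v(\Delta)\ge0$. At infinity it gives $v(\Delta)\ge2$, because the first row and the first column of the matrix are divisible by $t$ and their common entry is divisible by $t^2$.

If $v(\Delta)$ is even, then $\Omega$ has order $-v(\Delta)/2$ at $\tilde v$. If it is odd, then $dt=2s\,ds$ and the order is $1-v(\Delta)$. So $\Omega$ vanishes along no divisor of $\tilde Y$, and it has a pole along every divisor at infinity.

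{\em Uniruledness:} We have shown that a canonical divisor of $\tilde Y$ is the negative of a non-zero effective divisor. Since $\tilde Y$ is normal, general complete intersection curves of very ample divisors lie in its smooth locus. They are irreducible, they pass through a general point, and the canonical class has negative degree on them. The same is true of their preimages in $\hat Y$. Hence $\hat Y$ is uniruled.
\end{proof}

We combine this with two known theorems; see the introduction of \cite{MW} for both statements. By Comessatti \cite{Co}, an orientable component of the real locus of a smooth projective uniruled surface has non-negative Euler characteristic. By Viterbo and Eliashberg \cite[Theorem 1.7.5]{EGH}, a closed Lagrangian submanifold of a smooth projective uniruled variety of complex dimension at least three admits no metric of negative sectional curvature.

\begin{corollary}\label{c:negative}
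Let $E$ be a closed connected manifold of dimension $d\ge2$.
\begin{enumerate}
\item If $E$ admits a Riemannian metric of negative sectional curvature, then no elliptic generator on $E$ has a real polynomial structure which separates points.
\item If $d=2$, then such a generator exists if and only if $E$ is the sphere, the projective plane, the torus or the Klein bottle.
\end{enumerate}
\end{corollary}
\begin{proof}
Suppose that Assumption \ref{a:closed} holds. For $d=2$, Theorem \ref{t:uniruled} and Comessatti's theorem show that $\tilde E$ is a sphere or a torus. This proves the necessity in (2), and (1) follows by the Gauss--Bonnet formula. Sufficiency in (2) is Example \ref{ex:quotient}.

For $d\ge3$, the component $\tilde E$ is Lagrangian in $\hat Y(\C)$ for the Fubini--Study form of a real projective embedding. A metric of negative curvature on $E$ would lift to $\tilde E$, contradicting the theorem of Viterbo and Eliashberg.
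\end{proof}

\begin{remark}
The metric in part (1) need not be related to the diffusion. If $\GG$ is a Laplace--Beltrami operator, then a separating polynomial structure is spanned by eigenfunctions and is dense, so it is the span of all eigenfunctions. Hence, on a closed manifold which admits negative curvature, there is no metric for which this span is an algebra with a finitely generated invariant grading.
\end{remark}

\end{document}
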